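# A short proof that colourings of sparse random graphs can be sampled with a constant number of colours

Claude

*Autonomous unpublished manuscript*

**Abstract**

Efthymiou and Spirakis showed that, with high probability, a vertex-by-vertex algorithm produces an almost uniform proper $k$-colouring of $G_{n,d/n}$ in time $O(n^2)$, provided $k$ is a large enough constant ($k\ge d^{14}$ for large $d$). We give a short, self-contained proof of this result and of the spatial mixing theorem behind it, with the same or better parameters. The proof takes two independent colourings and exchanges them on one cluster. This bijection bounds the influence of distant vertices by a sum over paths, whose expectation takes a few lines to estimate. No recursion on marginals is analysed, and the spatial mixing argument gives no special treatment to cycles or to vertices of high degree.

## 1 Introduction.

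A proper $k$-colouring of a graph gives each vertex a colour from $[k]=\{1,\dots,k\}$ so that the two ends of every edge differ. Approximate counting of these colourings is closely tied to drawing one of them almost uniformly at random. The classical sampling methods need more colours than the maximum degree. In a sparse random graph the maximum degree grows with $n$ while the average degree stays bounded, so one wants a number of colours that depends on the average degree alone.

**Definition A** *The random graph $G_{n,d/n}$ has vertex set $V=[n]$, and each pair of vertices is an edge independently with probability $d/n$.*

Throughout, $d>1$ and $k$ are fixed, $n$ is sufficiently large, and logarithms are natural. Constants in $O(\cdot)$ may depend on $d$ and $k$.

**The colouring model.** We use uniform colourings in which some vertices have prescribed colours.

**Definition B** *A partial colouring $\sigma$ of a graph $H$ assigns colours from $[k]$ to some of its vertices. It is feasible in $H$ if it extends to a proper $k$-colouring of $H$. In that case $\mu_H^\sigma$ is the uniform distribution on these extensions, and $\mu^\sigma_{H,v}$ is the resulting distribution of the colour of $v$.*

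### 1.1 This work and related work.

**Previous work.** Dyer, Flaxman, Frieze and Vigoda [4] sampled colourings of $G_{n,d/n}$ with $\Theta(\log\log n/\log\log\log n)$ colours. A constant number was reached by Efthymiou and Spirakis [9] and, with a Markov chain, by Mossel and Sly [13]. The proof in [9] builds a recursive coupling on trees, estimates it separately at vertices of low and of high degree, and then adapts the analysis to unicyclic graphs.

Later work needs far fewer colours when $d$ is large. Efthymiou [6, 7] inserts the edges one at a time and repairs the colouring by switching two colours on a component, reaching $k\ge(1+\eta)d$. Yin [16] proves strong spatial mixing at a fixed vertex for $k\ge(2+\eta)d$, and related recursions give algorithms in [17, 11]. Glauber dynamics is treated in [8] and, down to $(1+o(1))d$ colours, in [12, 14]. Galanis and Zhang [10] reach $k\ge d/\log d$. We do not compete with these ranges of $k$.

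**This work.** We reprove Theorems A, B and C of [9], for the same algorithm and the same radius. The main step is Lemma B, an inequality valid in every graph. Draw two colourings independently, under different boundary conditions, and call an edge *linked* if some colour occurs at both of its ends. The two colourings can be exchanged on any linked component that avoids the boundary. So the boundary is felt at $v$ only through a long linked path, and such paths are unlikely.

The exchange is an instance of Sheffield's *cluster swapping* [15, Chapter 8], which is related to an earlier argument of van den Berg [1]. Cohen-Alloro and Peled [3, Section 2] describe it for general spin systems. Sums over paths with degree-dependent weights are also familiar in this subject [4, 5, 16]. Our contribution is the observation that the swap yields such a sum directly, even with arbitrary colours prescribed near $v$. We know of no earlier use of it for this problem, and we prove everything we need about it.

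The nearest known arguments each need machinery that is absent here.

- Yin's bound [16] is the closest to Lemma B. It comes from a recursion on ratios of marginals. These ratios can be infinite near vertices of high degree, so the proof needs blocks, cutsets of low-degree vertices and lower bounds on marginals.
- Disagreement percolation [2] constructs a dependent coupling site by site and compares it with independent percolation. Our two colourings are independent, and a union bound suffices.
- The switching method [6, 7] prepares a sequence of subgraphs and accounts for the failed switchings along it. It rests on a symmetry between two colours, which prescribed colours destroy, and it analyses a different algorithm. The symmetry between two *colourings* survives any colours prescribed to both.

### 1.2 Further definitions (spatial dependency).

The total variation distance of two distributions on a finite set is
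$$d_{TV}(\mu,\nu)=\max_A|\mu(A)-\nu(A)|=\sum_x\max\{\mu(x)-\nu(x),0\}.$$
It is also the least probability of disagreement in a coupling of $\mu$ and $\nu$.

As in [9], we work at radius
$$\ell=\left\lfloor \frac{0.9}{4\log b}\,\log n\right\rfloor,\qquad\text{where } b=\frac{e^2d}{2}.$$
Thus $\ell\geq 1$ and
$$n^{0.225}/b\le b^{\ell}\le n^{0.225}.\tag{1}$$

**Definition C** *For a vertex $v$ of $G$, the ball $B_v$ is the subgraph induced by the vertices at distance at most $\ell$ from $v$. Those at distance less than $\ell$ are its inner vertices.*

Every edge of $G$ at an inner vertex belongs to $B_v$.

**Definition D** *The spatial dependency $SD(v)$ is the largest value of*
$$d_{TV}\big(\mu^\sigma_{H,v},\,\mu^\tau_{H',v}\big),$$
*where $H,H'\in\{G,B_v\}$, $\sigma$ is feasible in $H$, $\tau$ is feasible in $H'$, and each inner vertex of $B_v$ is either uncoloured by both $\sigma$ and $\tau$ or given the same colour by both. If there is no such choice, $SD(v)=0$.*

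The definition in [9] allows only $H=H'=B_v$, with no inner vertex coloured. Any upper bound on $SD(v)$ therefore applies to the quantity studied there. The wider definition is the one the algorithm needs.

### 1.3 Structure of the remaining paper.

Section 2 states the results and the algorithm. Section 3 proves spatial mixing, and Section 4 proves the accuracy and the running time.

Lemmas A, B and C are independent of one another. Theorem A uses Lemmas B and C. Theorem B uses Lemma A, Theorem A and inequality (3) from its proof. Theorem C uses none of these.

## 2 Statement of results.

### 2.1 Properties of the spin system.

The algorithm relies on two properties. The first is the standard fact that balls are almost trees (compare [9, Lemma A]).

**Lemma A** *With probability $1-O(n^{-0.1})$, every ball $B_v$ of $G_{n,d/n}$ has at most one cycle.*

**Proof:** If $B_v$ has more than one cycle, then two of its edges lie outside a breadth-first search tree rooted at $v$. Take these two edges and the tree paths from $v$ to their ends. This gives a tree on $s\le4\ell+1$ vertices with two extra edges. By Cayley's formula, the expected number of such subgraphs is at most
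$$\sum_{s\le4\ell+1}\binom ns s^{s-2}s^4\Big(\frac dn\Big)^{s+1}\le\frac dn\sum_{s\le 4\ell+1}s^2(ed)^s=O\Big(\frac{\ell^3(ed)^{4\ell}}{n}\Big).$$
By (1), $(ed)^{4\ell}=(2/e)^{4\ell}b^{4\ell}\le(2/e)^{4\ell}n^{0.9}$. Since $\ell^3(2/e)^{4\ell}$ is bounded, the lemma follows. ◇

The second property is spatial mixing. Put
$$k_0(d)=2e^3(d+1)^2\,b^{11.2}.$$
This is at most an absolute constant times $d^{13.2}$, so $k_0(d)\le d^{14}$ for all large $d$.

**Theorem A** *Let $d>1$ and $k\ge k_0(d)$. With probability at least $1-n^{-0.25}$, the graph $G_{n,d/n}$ satisfies*
$$\sum_{v\in V}SD(v)\le n^{-1.25}.$$

Theorem A of [9] asserts this bound for each vertex, with probability $1-2n^{-0.25}$, and so follows. The proof is in Section 3.

### 2.2 The algorithm.

The algorithm is that of [9]. We make explicit that it stops if the distribution it should draw from is undefined.

> **Sampling Algorithm**
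>
> **Input:** a graph $G$, with its vertices in any order $v_1,\dots,v_n$, and the number of colours $k$.
>
> Start with the empty partial colouring $\sigma$. **For** $i=1,\dots,n$:
>
> 1. Build $B=B_{v_i}$, and let $\tau$ be the restriction of $\sigma$ to $B$.
> 2. **If** $B$ has more than one cycle, or $\tau$ is not feasible in $B$, **return** Failure.
> 3. Extend $\sigma$ to $v_i$ with a colour drawn from $\mu^\tau_{B,v_i}$.
>
> **Return** $\sigma$.

Each vertex avoids the colours of its earlier neighbours, so any returned colouring is proper. The next two theorems, proved in Section 4, give the accuracy and the efficiency.

**Theorem B** *Let $d>1$ and $k\ge k_0(d)$. With probability $1-O(n^{-0.1})$, the graph $G=G_{n,d/n}$ is $k$-colourable and the following holds. On input $G$ the algorithm fails with probability at most $n^{-1.25}$. Given that it succeeds, its output is within total variation distance $n^{-1.25}$ of a uniform proper $k$-colouring of $G$.*

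The overall probability of success is thus $1-O(n^{-0.1})$, as in [9]. The distance stated there is $n^{-0.25}$.

**Theorem C** *With probability $1-O(1/n)$ over $G_{n,d/n}$, the algorithm runs in time $O(n^2)$.*

As in [9], arithmetic operations and random draws are counted at unit cost.

## 3 Spatial mixing.

For a vertex $v$ of $G$, define
$$W(v)=\sum_{v=u_0,u_1,\dots,u_\ell}\ \prod_{i=0}^{\ell-1}(1+\deg u_i).$$
The sum is over the self-avoiding paths of $G$ that start at $v$ and have $\ell$ edges, and degrees are taken in $G$. We first bound $SD(v)$ in terms of $W(v)$, and then bound the expectation of $W(v)$.

### 3.1 Exchanging two colourings on a cluster.

**Lemma B** *For every graph $G$ and every vertex $v$,*
$$SD(v)\le(2/k)^\ell\,W(v).$$

**Proof:** Take $H,H',\sigma,\tau$ as in Definition D, and draw $X\sim\mu_H^\sigma$ and $Y\sim\mu_{H'}^\tau$ independently. Call an edge $uw$ of $B_v$ *linked* if
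$$\{X_u,Y_u\}\cap\{X_w,Y_w\}\ne\emptyset .$$
Both colourings are proper, so this means that $X_u=Y_w$ or $Y_u=X_w$. Let $K$ be the set of vertices reachable from $v$ along linked edges, including $v$. Let $\mathcal A$ be the event that every vertex of $K$ is inner.

*The exchange.* On $\mathcal A$, exchange $X_u$ and $Y_u$ at every $u\in K$. Both colourings stay proper. This is clear for an edge with both ends in $K$ or neither end in $K$. An edge with exactly one end in $K$ lies in $B_v$ and is not linked, so its two ends have no colour in common. The new colourings still extend $\sigma$ and $\tau$, because these coincide on $K$.

The exchange changes none of the sets $\{X_u,Y_u\}$, so it does not change $K$. It is therefore an involution of $\mathcal A$, and it interchanges $X_v$ and $Y_v$. The pair $(X,Y)$ is uniformly distributed, so for every $C\subseteq[k]$,
$$\Pr[X_v\in C,\ \mathcal A]=\Pr[Y_v\in C,\ \mathcal A].$$
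It follows that
$$d_{TV}\big(\mu^\sigma_{H,v},\mu^\tau_{H',v}\big)\le\Pr[\overline{\mathcal A}].\tag{2}$$

*The union bound.* If $\mathcal A$ fails, some self-avoiding path $v=u_0,\dots,u_\ell$ has all its edges linked. Fix a path of $G$ from $v$ with $\ell$ edges, and an index $i<\ell$. The vertex $u_i$ is inner. Condition on the values of $X$ and $Y$ at all vertices other than $u_i$.

If $\sigma$ and $\tau$ colour $u_i$, then $X_{u_i}=Y_{u_i}$, and the edge $u_iu_{i+1}$ cannot be linked. Otherwise $X_{u_i}$ is uniform on the $a\ge1$ colours that $X$ does not use on the neighbours of $u_i$, and
$$k\le a+\deg u_i\le a(1+\deg u_i).$$
So $X_{u_i}=Y_{u_{i+1}}$ has conditional probability at most $1/a\le(1+\deg u_i)/k$. The same bound holds for $Y_{u_i}=X_{u_{i+1}}$.

The conditioning determines which of the later edges of the path are linked. Hence
$$\Pr[u_ju_{j+1}\text{ is linked for all }j\ge i]\le\frac{2(1+\deg u_i)}{k}\,\Pr[u_ju_{j+1}\text{ is linked for all }j>i].$$
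Apply this for $i=0,\dots,\ell-1$ and sum over the paths. This gives $\Pr[\overline{\mathcal A}]\le(2/k)^\ell W(v)$, and (2) completes the proof. ◇

### 3.2 The case of the random graph - How to prove Theorem A.

**Lemma C** *In $G_{n,d/n}$, every vertex $v$ has $E[W(v)]\le\big(e^3(d+1)^2\big)^\ell$.*

**Proof:** There are at most $n^\ell$ sequences $v=u_0,\dots,u_\ell$ of distinct vertices, and each is a path with probability $(d/n)^\ell$. Condition on one of them being a path. Let $Z$ count the edges off this path that have an end among $u_0,\dots,u_{\ell-1}$. Then $Z$ is binomial, with at most $\ell n$ trials and success probability $d/n$, and $\sum_{i<\ell}\deg u_i\le2\ell+2Z$.

For integers $x\ge0$, Bernoulli's inequality gives $1+x\le d+x\le d(1+1/d)^x$. Also $(1+1/d)^2\le1+3/d$. Therefore
$$\prod_{i<\ell}(1+\deg u_i)\le d^\ell(1+1/d)^{2\ell}(1+3/d)^Z .$$
Since $E[(1+3/d)^Z]\le(1+3/n)^{\ell n}\le e^{3\ell}$, we obtain
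$$E[W(v)]\le d^{\ell}\cdot d^\ell(1+1/d)^{2\ell}e^{3\ell}=\big(e^3(d+1)^2\big)^\ell .$$
◇

**Proof of Theorem A:** By Lemma C, the choice of $k_0$, and (1),
$$E\Big[(2/k)^\ell\sum_vW(v)\Big]\le n\,b^{-11.2\,\ell}\le b^{11.2}\,n^{-1.52}\le n^{-1.5}$$
for large $n$. By Markov's inequality, with probability at least $1-n^{-0.25}$,
$$(2/k)^\ell\sum_vW(v)\le n^{-1.25}.\tag{3}$$
Now apply Lemma B. ◇

## 4 Properties of the algorithm.

It remains to deduce the accuracy and the efficiency. The step-by-step coupling and the dynamic programming below follow [9] and [4].

**Proof of Theorem B:** With probability $1-O(n^{-0.1})$, the graph $G$ satisfies both (3) and the conclusion of Lemma A. Fix such a $G$.

First, $G$ is $k$-colourable. Otherwise a minimal subgraph $F$ that is not $k$-colourable has minimum degree at least $k\ge3$. Take a longest path in $F$, and let $v$ be one of its ends. All neighbours of $v$ in $F$ lie on this path. If the path has fewer than $\ell$ edges, it lies in $B_v$ and has two chords at $v$, contrary to Lemma A. If not, its first $\ell$ edges give $W(v)\ge k^\ell$, contrary to (3).

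Consider the ideal procedure that colours $v_i$ according to $\mu^\sigma_{G,v_i}$, where $\sigma$ records its earlier choices. By the chain rule, its output has the uniform distribution $\mu$ on the proper $k$-colourings of $G$. Run it alongside the algorithm.

Suppose both hold the same $\sigma$ before step $i$. Then $\sigma$ is feasible in $G$, so its restriction $\tau$ is feasible in $B=B_{v_i}$, and the algorithm does not fail at this step. By Definition D,
$$d_{TV}\big(\mu^\sigma_{G,v_i},\,\mu^\tau_{B,v_i}\big)\le SD(v_i).$$
So the two choices at $v_i$ can be coupled to differ with probability at most $SD(v_i)$. Let $\nu$ be the distribution of the algorithm's output, with Failure counted as an outcome. Summing over the steps and using Lemma B and (3),
$$d_{TV}(\mu,\nu)\le\sum_vSD(v)\le n^{-1.25}.$$

In particular, $\nu(\text{Failure})\le n^{-1.25}$. Conditioning on success does not decrease $\nu(x)$ for any colouring $x$, so it does not increase $d_{TV}(\mu,\nu)=\sum_x\max\{\mu(x)-\nu(x),0\}$. ◇

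**Proof of Theorem C:** By Chebyshev's inequality, $G$ has at most $dn$ edges with probability $1-O(1/n)$. In that case, breadth-first search from $v_i$ takes time $O(n)$. It finds $B$, a spanning tree $T$ of $B$ rooted at $v_i$, and the edges of $B$ outside $T$. If there are two or more such edges, the algorithm stops.

Otherwise, let $L_u=\{\tau(u)\}$ if $\tau$ colours $u$, and $L_u=[k]$ if not. Let $N_u(c)$ count the proper colourings of the subtree of $T$ rooted at $u$ that respect these lists and give $u$ the colour $c$. Working up from the leaves, compute
$$N_u(c)=\mathbf 1[c\in L_u]\prod_{w\text{ child of }u}\ \sum_{c'\ne c}N_w(c').$$
If $B=T$, then $N_{v_i}(c)$ is the number of proper extensions of $\tau$ that give $v_i$ the colour $c$. If $B$ has one further edge $xy$, repeat the computation for each $a\in[k]$, with $L_x\cap\{a\}$ and $L_y\setminus\{a\}$ in place of $L_x$ and $L_y$, and add the results.

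The resulting $k$ counts all vanish exactly when $\tau$ is not feasible. Otherwise they are proportional to $\mu^\tau_{B,v_i}$. Each of the $n$ steps therefore takes $O(k^3n)=O(n)$ operations. ◇
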